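# Thermalization Front and Avalanche Threshold of a Boundary-Dephased Spin Chain with Power-Law Interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the random-field Heisenberg chain with $r^{-\alpha}$ interactions and magnetization-conserving dephasing on one end spin. Simulations of short chains led to a proposed thermalization time $T\sim\exp[\kappa(\alpha)LW]$, where $L$ is the length and $W$ the disorder, and hence to a finite avalanche threshold. We prove three results for every $\alpha>0$. First, for every field configuration, magnetization placed at the bath site spreads over the whole chain in a time $\exp[O(\sqrt L\ln^{3/2}L)]$. The thermalization front is therefore not logarithmic at any disorder. Second, for $W$ above a power of $L$, we determine the scaling function of the Néel imbalance exactly and find $T\propto W^2L^{2\alpha}$. This disproves the proposed law and shows that the threshold derived from it diverges as $2^LL^{-\alpha}$. Third, already for $W\ge L^3$, the slowest relaxation time is $O(W^2L^{2\alpha})$ with high probability.

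## I. Introduction

Generic interacting quantum systems serve as their own heat bath and lose local memory of their initial state. Strong disorder can prevent this through many-body localization (MBL) [1]. For chains with exponentially decaying interactions, MBL has been proved under an assumption on level statistics [2,3].

The main threat to MBL in large systems is the avalanche, in which a rare ergodic region absorbs its surroundings [4]. Morningstar *et al.* [5] and Sels [6] turned this into a test: attach a bath to one end of the chain, and call the chain stable if its slowest relaxation time grows faster than $4^L$. Scocco *et al.* [7] applied the test to the nearest-neighbor chain with dephasing on one site. They found a front that advances logarithmically in time, as it does in the noisy Anderson insulator [8].

Shen, Guo and Sun [9] extended this protocol to power-law interactions. From data for $L\le16$ they proposed

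$$
T_{r_{\rm th}}\sim e^{\kappa(\alpha)LW},\qquad W_{\rm stab}=\frac{2\ln2}{\kappa(\alpha)}, \tag{1}
$$

and concluded that MBL survives for $W>W_{\rm stab}$. Golden-rule arguments suggest instead that a spin at distance $r$ relaxes at a rate $r^{-2\alpha}$, so that avalanches always propagate [4,10,11]. Those arguments assume a description by localized spins and are not proofs. Rigorous mixing bounds come from hypocoercivity [12,13], but they are weak when only one site is damped. For the clean nearest-neighbor chain depolarized at one end, Choe and Kang [14] obtain $\exp[O(L\ln L)]$, which exceeds $4^L$. We know of no rigorous bound below $4^L$ for the model of Ref. [9].

In this work we prove such bounds for that model, without any localization assumption.

| Quantity | Regime | Result |
|---|---|---|
| Front arrival time (Theorem 1) | every $W$, all fields | at most $(1+W)^2e^{C\sqrt L\ln^{3/2}L}$ |
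| Imbalance time of Ref. [9] (Theorem 2) | $W\ge L^{2\alpha+13}$ | $(s_*+o(1))W^2L^{2\alpha}/\gamma^2$ |
| Slowest relaxation time (Theorem 3) | $W\ge L^3$, typical fields | at most $CW^2L^{2\alpha}$ |

Only Theorem 1 covers $L\to\infty$ at fixed $W$. In that limit it controls the transport of magnetization, not the imbalance or the slowest mode.

Section II defines the model and the three time scales. Section III treats the front, Sec. IV treats strong disorder, and Sec. V concludes. Two technical proofs are given in the appendices.

## II. Model and formulas

The sites are $j=0,\dots,L-1$, with $L\ge4$ even. We write $Z_j,\sigma_j^\pm$ for Pauli operators and $P_{ij}=2\mathbf S_i\cdot\mathbf S_j+\frac12$ for the swap. Up to a constant, the Hamiltonian of Ref. [9] is

$$
H=F+H_0,\qquad F=\tfrac12\sum_jh_jZ_j,\qquad H_0=-\sum_{i<j}J_{j-i}P_{ij},\qquad J_r=r^{-\alpha}. \tag{2}
$$

The fields are independent and uniform on $[-W,W]$. The bath term $-\gamma^2[S_0^z,[S_0^z,\rho]]$ gives

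$$
\dot\rho=\mathcal L\rho=-i[H,\rho]-\gamma^2\Pi\rho,\qquad \Pi O=\tfrac12(O-Z_0OZ_0). \tag{3}
$$

We work in the sector $\sum_jZ_j=0$, of dimension $d$. Set $\tau={\rm Tr}/d$ and $\|O\|_2^2=\tau(O^\dagger O)$, and let $\|O\|$ be the operator norm. The map $\Pi$ is the orthogonal projection onto operators that flip spin 0.

Split the Hamiltonian as $H=H_d+V$, where $H_d$ commutes with $Z_0$ and

$$
V=\Pi H=-(X+X^\dagger),\qquad X=\sum_{k\ge1}J_kY_k,\qquad Y_k=\sigma_0^+\sigma_k^-. \tag{4}
$$

Then $\|V\|\le\zeta$, where $\zeta=\sum_{k=1}^{L-1}J_k$ lies in $[1,L]$. We also put $\omega_k=h_0-h_k$.

Any Heisenberg-evolved operator $B(t)=e^{t\mathcal L^\dagger}B$ obeys $\frac{d}{dt}\|B(t)\|_2^2=-2\gamma^2\|\Pi B(t)\|_2^2$. Hence

$$
\int_0^\infty\|\Pi B(t)\|_2^2\,dt\le\frac{\|B\|_2^2}{2\gamma^2}. \tag{5}
$$

We use three time scales.

*Front arrival.* Start from $(1+Z_0)/d$, the infinite-temperature state with spin 0 pointing up. For a set of sites $\Sigma$, let $m_\Sigma(t)$ be the expectation of $M_\Sigma=\sum_{j\in\Sigma}Z_j$. For the left half of the chain, $m_\Sigma(0)=L/[2(L-1)]>1/2$, and this value changes only through current across the middle. Let $T_{\rm front}$ be the first time it falls to $1/4$.

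*Imbalance.* Start from the Néel state and let $\mathcal I_\gamma(t)=L^{-1}\sum_j(-1)^j\langle Z_j\rangle$, so that $\mathcal I_\gamma(0)=1$. As in Refs. [7,9], define $\mathcal I_r=1-\overline{\mathcal I}_\gamma/\overline{\mathcal I}_0$, where the bar is the disorder average. The time $T_{r_{\rm th}}$ is the first at which $\mathcal I_r$ exceeds $r_{\rm th}\in(0,1)$. Both references take $r_{\rm th}=0.17$.

*Slowest relaxation.* Let $t_s$ be the smallest $t$ such that $\|e^{t\mathcal L}O\|_2\le\|O\|_2/e$ for all traceless $O$. The inverse Liouvillian gap is at most $t_s$.

Constants $c,C$ depend only on $\alpha$ unless stated otherwise.

## III. Thermalization Front at Arbitrary Disorder

A logarithmic front would make $T_{\rm front}$ exponentially large in $L$. The following theorem excludes this at every disorder strength.

**Theorem 1.** *For every $\delta\in(0,1)$ there is $C=C(\alpha,\delta)$ with the following property. For all fields $|h_j|\le W$, all $\gamma>0$ and every set $\Sigma$,*

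$$
\frac1T\int_0^T|m_\Sigma(t)|\,dt\le\delta\qquad\text{whenever}\qquad T\ge T_*=\frac{(1+W+\gamma^2)^2}{\gamma^2}\,e^{C\sqrt L\,(\ln L)^{3/2}}. \tag{6}
$$

*In particular, taking $\delta=1/4$ gives $T_{\rm front}\le T_*$.*

The mechanism is algebraic. At half filling, $V$ is invertible and anticommutes with $Z_0$, which forces spin 0 to be unpolarized in every stationary state. To make this quantitative we must count the small eigenvalues of $V$.

We do so by combining two known ideas. One is the similarity transformation that relates dark states of inhomogeneous and homogeneous central-spin models [15,16]. The other is Lück's use of a determinant to bound the number of small singular values [17].

**Lemma 1.** *For $0<\epsilon<1$, the operator $Q=\epsilon^2(V^2+\epsilon^2)^{-1}$ satisfies*

$$
\tau(Q)\le\frac{(3+2\alpha)\ln L}{\ln(1/\epsilon)}.
$$

*Proof.* Write $L-1=2n+1$ and $X=\sigma_0^+A$, with $A=\sum_{k\ge1}J_k\sigma_k^-$. In our sector, $A$ maps states of sites $1,\dots,L-1$ with $n+1$ up spins to states with $n$ up spins. Both spaces have dimension $N=\binom{2n+1}{n}$. The eigenvalues of $V$ are $\pm v_a$, where $v_1,\dots,v_N\le L$ are the singular values of $A$.

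Let $\Theta$ multiply each configuration by the product of $J_k$ over its up spins, and let $S^-=\sum_{k\ge1}\sigma_k^-$. Then $A=\Theta^{-1}S^-\Theta$. On states of total spin $S$ and $S^z=1/2$ we have $S^+S^-=(S+\frac12)^2\ge1$, so $|\det S^-|\ge1$.

A given site is up in $\binom{2n}{n}$ initial configurations and in $\binom{2n}{n-1}$ final ones. The difference is $N/(L-1)$. Therefore

$$
\prod_av_a=|\det S^-|\prod_{k\ge1}J_k^{N/(L-1)}\ge L^{-\alpha N}. \tag{7}
$$

The nonnegative numbers $\ln(L/v_a)$ thus have mean at most $(1+\alpha)\ln L$. By Markov's inequality, the fraction with $v_a\le\sqrt\epsilon$ is at most $2(1+\alpha)\ln L/\ln(1/\epsilon)$. For all other $a$, the corresponding eigenvalue of $Q$ is at most $\epsilon\le\ln L/\ln(1/\epsilon)$. ∎

*Proof of Theorem 1.* Let $\Lambda=LW+L^2+\gamma^2$, which bounds $2\|H\|+\gamma^2$. Define

$$
G=\tfrac12V(V^2+\epsilon^2)^{-1}Z_0,\qquad K=i[H_d,G]+\gamma^2G.
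$$

Because $VZ_0=-Z_0V$, we have $\Pi G=G$, $\Pi K=K$ and $[V,G]=(1-Q)Z_0$. Moreover $\|G\|\le1/(4\epsilon)$ and $\|K\|\le\Lambda/(4\epsilon)$. Since $\mathcal LG=-i[V,G]-K$, we obtain the identity

$$
Z_0=QZ_0+i\mathcal LG+iK. \tag{8}
$$

Write $M=M_\Sigma$. As $\tau(M)=0$, we have $m_\Sigma(t)=\tau[M(t)Z_0]$, and so

$$
m_\Sigma(t)=\tau[M(t)QZ_0]+i\tau[\dot M(t)G]+i\tau[M(t)K]. \tag{9}
$$

The last two terms involve only $\Pi\dot M(t)$ and $\Pi M(t)$. Apply Eq. (5) to $B=\mathcal L^\dagger M$ and to $B=M$, using $\|\mathcal L^\dagger M\|_2\le\Lambda\|M\|_2$ and $\|M\|_2\le\sqrt L$. By Cauchy–Schwarz, the absolute values of these terms have a combined time average of at most $\Lambda\sqrt L/(\gamma\epsilon\sqrt T)$.

For the first term, put $Q_t=e^{t\mathcal L}Q$ and $q=\tau(Q)$. The evolution is positive, unital and trace preserving, so $0\le Q_t\le1$ and $\tau(Q_t)=q$. Since $Q$ commutes with $Z_0$, we also have $-Q_t\le e^{t\mathcal L}(QZ_0)\le Q_t$. The first term is therefore bounded in modulus by $\tau(|M|Q_t)$.

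Hoeffding's comparison of sampling with and without replacement [18] gives $\tau(e^{\pm xM})\le(\cosh x)^{|\Sigma|}\le e^{x^2L/2}$. Jensen's inequality then yields, for $x>0$,

$$
\exp\!\Big[\frac xq\,\tau(|M|Q_t)\Big]\le\frac1q\,\tau\big(e^{x|M|}Q_t\big)\le\frac2q\,e^{x^2L/2}.
$$

Optimizing over $x$ and collecting terms, we find

$$
\frac1T\int_0^T|m_\Sigma|\,dt\le q\sqrt{2L\ln(2/q)}+\frac{\Lambda\sqrt L}{\gamma\epsilon\sqrt T}. \tag{10}
$$

Choose $\ln(1/\epsilon)=b\sqrt L(\ln L)^{3/2}$. By Lemma 1, $q\le(3+2\alpha)/(b\sqrt{L\ln L})$. The first term in Eq. (10) increases with $q$ on $(0,1]$. For large $b$ it is thus at most $C\sqrt{1+\ln b}/b$, uniformly in $L$. Fix $b$ so that this is below $\delta/2$. The second term is below $\delta/2$ once $T\ge4L\Lambda^2/(\delta\gamma\epsilon)^2$, which gives Eq. (6). ∎

At fixed $W$ and $\gamma$, Theorem 1 gives $\ln T_{\rm front}=o(L)$. The front-based form of the $4^L$ test [7] therefore fails at every disorder.

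The proof uses $H_d$ only through its norm, so it applies to any magnetization-conserving bulk interaction. The power-law tail enters through Eq. (7). For nearest-neighbor couplings that determinant vanishes, and the argument gives no bound.

## IV. Thermalization Time and Avalanche Threshold at Strong Disorder

We now turn to the observable behind Eq. (1). Define

$$
\Phi_\alpha(s)=\int_0^1dx\int_0^2dy\,\Big(1-\frac y2\Big)\exp\!\Big(-\frac{2s}{x^{2\alpha}y^2}\Big). \tag{11}
$$

This function decreases strictly and continuously from 1 to 0. Let $s_*$ be the solution of $\Phi_\alpha(s_*)=1-r_{\rm th}$.

**Theorem 2.** *Fix $\alpha,\gamma>0$ and let $L\to\infty$ with $W\ge L^{2\alpha+13}$. At times $t=sW^2L^{2\alpha}/\gamma^2$, uniformly for bounded $s$,*

$$
\overline{\mathcal I}_0(t)\to1,\qquad\overline{\mathcal I}_\gamma(t)\to\Phi_\alpha(s).
$$

*Consequently,*

$$
T_{r_{\rm th}}=(s_*+o(1))\,\frac{W^2L^{2\alpha}}{\gamma^2}. \tag{12}
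$$

The proof reduces the dynamics to classical exchange between spin 0 and each other spin. Such rate equations are a familiar approximation for dephased localized systems [8,19,20]. What we need is an error bound that remains valid on the time scale (12).

Define the rates and their generator by

$$
\Gamma_k=\frac{2\gamma^2J_k^2}{\omega_k^2},\qquad(\mathsf Rz)_k=\Gamma_k(z_0-z_k)\ \ (k\ge1),\qquad(\mathsf Rz)_0=\sum_k\Gamma_k(z_k-z_0).
$$

Let $\Delta_2=\min_{i\ne j}|h_i-h_j|$. Let $\Delta_4$ be the minimum of $\Delta_2$ and of all $|h_i+h_j-h_k-h_l|$ with four distinct indices.

**Lemma 2.** *Suppose $\Delta_4\ge L$. For any initial state and any $\gamma\ge0$, the magnetizations $z_j(t)=\langle Z_j\rangle$ obey*

$$
\|z(t)-e^{t\mathsf R}z(0)\|_\infty\le C_\gamma\Big(\frac L{\Delta_2}+\frac{tL^4}{\Delta_2^2\Delta_4}\Big). \tag{13}
$$

The proof is in Appendix A.

*Proof of Theorem 2.* By a union bound, $\Delta_2\ge WL^{-9/4}$ and $\Delta_4\ge WL^{-17/4}$ with probability $1-O(L^{-1/4})$. On this event the right side of Eq. (13) is $O((1+s)L^{-1/4})$. The complementary event contributes $o(1)$ to disorder averages, because $|\mathcal I_\gamma|\le1$. Setting $\gamma=0$ in Lemma 2 gives $\overline{\mathcal I}_0\to1$.

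For $\gamma>0$ we may replace $z(t)$ by the solution of the rate equation, which has $|z_0|\le1$ and

$$
z_k(t)=(-1)^ke^{-\Gamma_kt}+\int_0^t\Gamma_ke^{-\Gamma_kt'}z_0(t-t')\,dt'.
$$

With $u_j=h_j/W$, we have $\Gamma_kt=\lambda_ks$, where $\lambda_k=2(k/L)^{-2\alpha}(u_0-u_k)^{-2}\ge1/2$. Hence

$$
\Big|\mathcal I_\gamma-\frac1L\sum_{k\ge1}e^{-\lambda_ks}\Big|\le\frac1L+\int_0^\infty\Big|\frac1L\sum_{k\ge1}(-1)^k\lambda_ke^{-\lambda_kv}\Big|\,dv. \tag{14}
$$

We show that the expectation of the integral tends to zero. Fix a cutoff $\lambda_*$. The terms with $\lambda_k>\lambda_*$ contribute at most their fraction of all terms. The expectation of this fraction tends to zero as $\lambda_*\to\infty$, uniformly in $L$.

The remaining terms give an integrand bounded by $\lambda_*e^{-v/2}$. For fixed $v$ and $u_0$ they are independent and bounded. Their means are $(-1)^k\psi(k/L)$, where $\psi$ is bounded and continuous on $(0,1]$. Their average therefore tends to zero in mean square, and dominated convergence proves the claim.

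Finally, $|u_0-u_k|$ has density $1-y/2$ on $[0,2]$. The expectation of $L^{-1}\sum_ke^{-\lambda_ks}$ is thus a Riemann sum for Eq. (11). Its summand is monotone in $k$, so the error is $O(1/L)$ uniformly in $s$. Equation (12) follows from the strict monotonicity of $\Phi_\alpha$. ∎

Equation (12) contradicts Eq. (1) for every $\kappa(\alpha)>0$. It also determines the stability threshold. Following Ref. [9], let $W_{\rm stab}(L)$ be the disorder above which $T_{r_{\rm th}}>4^L$. Precisely, it is the infimum of all $W_0$ such that this inequality holds for every $W>W_0$.

**Corollary.** *For every $\alpha,\gamma>0$,*

$$
W_{\rm stab}(L)=(1+o(1))\,\frac{\gamma}{\sqrt{s_*}}\,\frac{2^L}{L^\alpha}. \tag{15}
$$

*Proof.* Theorem 2 holds along every sequence with $W\ge L^{2\alpha+13}$, so Eq. (12) is uniform in that range. The range contains the value (15) for large $L$, and Eq. (12) crosses $4^L$ there. ∎

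The limit $L\to\infty$ of this threshold, which Ref. [9] takes to be finite, is therefore infinite.

Since $T_{r_{\rm th}}$ describes a single observable, some slower mode could still pass the $4^L$ test. The next theorem bounds all modes, and it needs a much weaker condition on the disorder. For $k\ge1$ define

$$
g_k=\min_{l\ge1,\ l\ne k}|h_k-h_l|,\qquad\eta=\sum_{k\ge1}\frac{\zeta+LJ_k}{g_k}.
$$

**Theorem 3.** *There are $c,C>0$ such that, if $|h_j|\le W$ and $\eta\le c$, every traceless $O$ satisfies*

$$
\|e^{t\mathcal L}O\|_2\le e^{\pi/2-t/t_*}\|O\|_2,\qquad t_*=CL^{2\alpha}\Big(\gamma+\frac W\gamma\Big)^2. \tag{16}
$$

*For uniform random fields with $W\ge2$, the condition $\eta\le c$ fails with probability at most $CL^2\zeta\ln W/W$.*

The proof is in Appendix B. The failure probability vanishes as $L\to\infty$ for $W\ge L^3$. If $\alpha>1$, it vanishes already for $W\gg L^2\ln L$. The hypothesis involves only differences of single-site fields and places no condition on many-body resonances.

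Equation (16) gives $t_s\le3t_*$. Since $d\le2^L$, it also shows that every initial state reaches infinite temperature in trace norm within a time $O(Lt_*)$. At fixed $\gamma$, the slowest mode thus fails the $4^L$ test with high probability throughout $L^3\le W\ll2^LL^{-\alpha}$.

The exponents in $t_*$ cannot be improved. In the regime of Theorem 2, apply Lemma 2 to the state $(1+Z_{L-1})/d$. With high probability this gives

$$
\|e^{t\mathcal L}Z_{L-1}\|_2\ge z_{L-1}(t)\ge e^{-\Gamma_{L-1}t}-o(1)\qquad\text{for }t\le1/\Gamma_{L-1}.
$$

Hence $t_s\ge1/(2\Gamma_{L-1})$, which is typically of order $W^2L^{2\alpha}/\gamma^2$.

## V. Conclusions

The law $T\sim\exp[\kappa(\alpha)LW]$ is false for the boundary-dephased power-law Heisenberg chain. At strong disorder it is replaced by Eq. (12), with the explicit scaling function (11), and the associated threshold diverges according to Eq. (15). The slowest mode obeys an upper bound of the same order in a much wider regime. At arbitrary fixed disorder, magnetization from the bath site crosses the chain in subexponential time. These results concern the extrapolation made in Ref. [9]; they are not informative at $L\le16$.

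Two questions remain open here. We have not bounded $T_{r_{\rm th}}$ or $t_s$ as $L\to\infty$ at fixed $W$, because Theorem 1 does not show that each distant spin loses its memory. We expect all three times to be polynomial in that limit. We have also not proved that the isolated chain thermalizes, since the step from the $4^L$ test to the closed system is itself heuristic.

## Appendix A: Derivation of the Rate Equation

We prove Lemma 2 by the method of perturbed test functions [21]. Constants in this appendix may depend on $\gamma$.

Call a product of factors $Z_j,\sigma_j^\pm$ on distinct sites a *string*. Strings form a basis for operators on the full spin space. Let $|f|$ be the sum of the absolute values of the coefficients of $f$ in this basis. This norm is submultiplicative and dominates $\|f\|$. Let $D$ be the projection onto operators that are diagonal in the $Z$ basis.

Write $\mathcal L^\dagger=i\,{\rm ad}_F+\mathcal K$, with $\mathcal K=i\,{\rm ad}_{H_0}-\gamma^2\Pi$. A string commutes with every bond it does not touch, and $|P_{ij}|=3$. Hence $\mathcal K$ enlarges supports by at most one site, and $|\mathcal Kf|\le CL|f|$ on strings of at most four sites. It also preserves the balance between $\sigma^+$ and $\sigma^-$ factors.

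Each string is an eigenvector of ${\rm ad}_F$. Its eigenvalue is the signed sum of the fields on its flipped sites. Starting from $f_0=Z_j$, define

$$
f_{m+1}=-(i\,{\rm ad}_F)^{-1}(1-D)\mathcal Kf_m,\qquad m=0,1,2.
$$

The strings in $f_m$ occupy at most $m+1$ sites. Those in $f_1$ and $f_2$ therefore flip two spins, and those in $f_3$ flip two or four. This gives

$$
|f_1|\le\frac{CL}{\Delta_2},\qquad|f_2|\le\frac{CL^2}{\Delta_2^2},\qquad|f_3|\le\frac{CL^3}{\Delta_2^2\Delta_4}. \tag{A1}
$$

By construction,

$$
\mathcal L^\dagger(f_0+f_1+f_2+f_3)=D\mathcal K(f_0+f_1+f_2)+\mathcal Kf_3. \tag{A2}
$$

Since $D\Pi=0$, we have $D\mathcal Kf=iD[H_0,f]$. If $f$ is a symmetric matrix in the $Z$ basis, then $[H_0,f]$ is antisymmetric. In that case $D\mathcal Kf=0$, and ${\rm ad}_F^{-1}[H_0,f]$ is again symmetric. Thus $f_0$ and $f_1$ contribute nothing to the diagonal term in Eq. (A2). Of $f_2$, only the part $f_2'=-i\gamma^2\,{\rm ad}_F^{-1}\Pi f_1$ contributes.

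For $f_0=Z_k$ with $k\ge1$, we have $\Pi[H_0,Z_k]=-2J_k(Y_k-Y_k^\dagger)$ and $[F,Y_k]=\omega_kY_k$. Hence

$$
\Pi f_1=\frac{2J_k}{\omega_k}(Y_k+Y_k^\dagger),\qquad f_2'=-\frac{2i\gamma^2J_k}{\omega_k^2}(Y_k-Y_k^\dagger).
$$

Only the bond $(0,k)$ gives a diagonal commutator with $f_2'$. Using $[Y_k,Y_k^\dagger]=(Z_0-Z_k)/2$, we find $D\mathcal Kf_2=\Gamma_k(Z_0-Z_k)$. The construction is linear in $f_0$, and $\mathcal K\sum_jZ_j=0$. The result for $f_0=Z_0$ is therefore $\sum_k\Gamma_k(Z_k-Z_0)$.

Let $\tilde z_j=\langle f_0+f_1+f_2+f_3\rangle$. Equations (A1) and (A2), together with $\Delta_4\ge L$, give

$$
\|\tilde z-z\|_\infty\le\frac{CL}{\Delta_2},\qquad\Big\|\frac{d\tilde z}{dt}-\mathsf Rz\Big\|_\infty\le\frac{CL^4}{\Delta_2^2\Delta_4}.
$$

Because $\|\mathsf R\|_{\infty\to\infty}\le CL/\Delta_2^2$, we may replace $\mathsf Rz$ by $\mathsf R\tilde z$ in the second bound. The matrix $e^{t\mathsf R}$ is stochastic, so Duhamel's formula gives Eq. (13). ∎

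## Appendix B: Resolvent Estimate for the Slowest Mode

We use the following theorem of Wei [22, Theorem 1.3]. If $\mathcal A$ is an m-accretive operator on a Hilbert space, then $\|e^{-t\mathcal A}\|\le e^{\pi/2-t\Psi}$, where

$$
\Psi=\inf\{\|(\mathcal A-i\nu)f\|:\ \nu\in\mathbb R,\ \|f\|=1\}.
$$

It applies to $\mathcal A=-\mathcal L$ on traceless operators. Take a traceless $O$ with $\|O\|_2=1$ and $\nu\in\mathbb R$, and put $\epsilon=\|(\mathcal L-i\nu)O\|_2$. It suffices to prove $\epsilon\ge1/t_*$.

We choose $c\le1/2$. Since $\eta\ge\zeta/(2W)$, this ensures $1\le\zeta\le W$.

*Removing the damped part.* Let $O'=\Pi O$, $O_d=O-O'$ and $\xi=[H,O]+\nu O$. The real part of $\tau[O^\dagger(\mathcal L-i\nu)O]$ is $-\gamma^2\|O'\|_2^2$. Hence

$$
\|O'\|_2\le\sqrt\epsilon/\gamma,\qquad\|\xi\|_2\le\epsilon+\gamma\sqrt\epsilon. \tag{B1}
$$

Put $\beta=\|\xi\|_2+3W\|O'\|_2$. The superoperator $\Omega={\rm ad}_{H_d}+\nu$ is self-adjoint and preserves the four blocks defined by $Z_0$. Let $\chi$ be its spectral projection onto $[-3W,3W]$. We have

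$$
(1-\Pi)\xi=\Omega O_d+[V,O'],\qquad\Pi\xi=\Omega O'+[V,O_d].
$$

The two off-diagonal blocks of $[V,O_d]$ are $-[X,O_d]$ and $-[X^\dagger,O_d]$. It follows that

$$
\|\Omega O_d\|_2\le\beta,\qquad\|\chi[X,O_d]\|_2\le\beta,\qquad\|\chi[X^\dagger,O_d]\|_2\le\beta. \tag{B2}
$$

*Bounding the interactions.* Write $\partial(B)=\|[B,O_d]\|_2$. Then $\partial(Z_0)=0$, and $\partial(BB')\le\partial(B)+\partial(B')$ for operators of norm at most one. Define

$$
a_k=\partial(Y_k)+\partial(Y_k^\dagger),\qquad\mu^2=\sum_{k\ge1}J_k^2a_k^2.
$$

We have the identities

$$
P_{0k}=1+Y_k+Y_k^\dagger-Y_kY_k^\dagger-Y_k^\dagger Y_k,\qquad Z_k=P_{0k}Z_0P_{0k},\qquad P_{km}=P_{0k}P_{0m}P_{0k}.
$$

With the convention $a_0=0$, they give

$$
\partial(Z_k)\le6a_k,\qquad\partial(P_{km})\le6(a_k+a_m). \tag{B3}
$$

Next, $[H_d,Y_k]=\omega_kY_k+E_k$, where

$$
E_k=-\sum_{m\ne0,k}\big(J_{|k-m|}[P_{km},Y_k]+J_mZ_mY_k\big).
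$$

By Eq. (B3) and $a_m\le\mu/J_m$,

$$
J_k\,\partial(E_k)\le C\mu\sum_{m\ne0,k}(J_{|k-m|}+J_m)\Big(1+\frac{J_k}{J_m}\Big).
$$

Since $m\le2\max(k,|k-m|)$, the power law satisfies $J_kJ_{|k-m|}/J_m\le2^\alpha(J_k+J_{|k-m|})$. Therefore

$$
J_k\,\partial(E_k)\le C\mu\,(\zeta+LJ_k). \tag{B4}
$$

This step is what keeps the power of $L$ required of $W$ bounded as $\alpha$ grows. The same estimate holds for $E_k^\dagger$.

*Separating the sites by frequency.* For $y_k=[Y_k,O_d]$, the Jacobi identity gives

$$
(\Omega-\omega_k)y_k=[E_k,O_d]+[Y_k,\Omega O_d].
$$

Let $\chi_k$ be the spectral projection of $\Omega$ onto $|\omega-\omega_k|<g_k/2$. These intervals are disjoint and lie in $[-3W,3W]$. By Eqs. (B2) and (B4),

$$
\theta:=\sum_kJ_k\|(1-\chi_k)y_k\|_2\le\sum_k\frac{2J_k}{g_k}\big(\partial(E_k)+2\beta\big)\le C\eta(\mu+\beta).
$$

The vectors $\chi_ky_k$ are mutually orthogonal, and

$$
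\sum_kJ_k\chi_ky_k=\chi[X,O_d]-\chi\sum_kJ_k(1-\chi_k)y_k.
$$

Thus $(\sum_kJ_k^2\|y_k\|_2^2)^{1/2}\le\beta+2\theta$. The same argument applies to $Y_k^\dagger$, with frequencies $-\omega_k$. Adding the two bounds gives $\mu\le2\beta+C\eta(\mu+\beta)$. For $c$ small enough, we conclude that $\mu\le5\beta$.

*Recovering the operator.* Let $f=DO_d$ be the diagonal part of $O_d$, which has mean zero. Every off-diagonal matrix element of $O_d$ flips some spin $k\ge1$, so

$$
\|O_d-f\|_2^2\le\tfrac14\sum_k\partial(Z_k)^2.
$$

The spectral gap of random transpositions [23] states that $\sum_{i<j}\|f-P_{ij}fP_{ij}\|_2^2\ge2L\|f\|_2^2$ for mean-zero functions on the configurations of our sector. Each norm on the left is at most $\partial(P_{ij})$. Equation (B3) then gives

$$
\|O_d\|_2^2\le45\sum_ka_k^2\le45L^{2\alpha}\mu^2.
$$

Combining this with $\mu\le5\beta$ and Eq. (B1), we get

$$
1\le\|O'\|_2+\|O_d\|_2\le CL^\alpha\Big[\epsilon+\Big(\gamma+\frac W\gamma\Big)\sqrt\epsilon\Big].
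$$

As $\gamma+W/\gamma\ge2$, this implies $\epsilon\ge1/t_*$ and proves Eq. (16).

*Probability of the hypothesis.* Put $w_k=\zeta+LJ_k$, so that $w_k\ge1$ and $\sum_kw_k\le2L\zeta$. Since $\mathbb P(g_k<x)\le Lx/W$,

$$
\mathbb E\min\Big(1,\frac{w_k}{g_k}\Big)\le\int_0^1\min\Big(1,\frac{Lw_k}{Wu}\Big)du\le\frac{Lw_k}W(1+\ln W).
$$

Summing over $k$ and applying Markov's inequality to $\min(1,\eta)$ completes the proof of Theorem 3. ∎
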